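# A short proof of the Wang–Wang–Zhu criterion for graphs determined by their generalized spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Zhu gave a sufficient condition for a graph to be determined by its generalized spectrum when the last invariant factor of its walk matrix is square-free. We give a short, self-contained proof. It consists of an adjugate identity, an index count, and a parity argument for the prime 2. The same proof gives the stronger form that they conjectured, which was recently established by Wang, Tang and Wang.

## 1. Introduction

Let $G$ be a simple graph on $n$ vertices with adjacency matrix $A$. Let $e$ be the all-ones vector and $J=ee^{T}$. The *generalized spectrum* of $G$ is the pair formed by the spectra of $G$ and of its complement. The graph $G$ is *DGS* if every graph with the same generalized spectrum is isomorphic to $G$.

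The *walk matrix* of $G$ is
$$W=[e,Ae,\dots,A^{n-1}e],$$
and $G$ is *controllable* if $\det W\ne0$. In that case, let $d_1\mid\dots\mid d_n$ be the invariant factors of $W$. For a prime $p$, we write $\operatorname{nullity}_pW$ for the nullity of $W$ over $\mathbb F_p$, and $\nu_p$ for the $p$-adic valuation.

Put $\chi=\det(xI-A)$ and $\tilde\chi=\det(xI-A-J)$. For every prime $p$, including $2$, let
$$\Phi_p=\gcd(\chi,\tilde\chi)\in\mathbb F_p[x],$$
where the gcd is taken over $\mathbb F_p$. Write $\Phi_p=\prod f_i^{m_i}$ with distinct monic irreducible $f_i$ and $m_i\ge1$, and define
$$\operatorname{sfp}(\Phi_p)=\prod f_i,\qquad s_p=\prod f_i^{\lceil m_i/2\rceil}.$$
Comparing exponents shows that, in $\mathbb F_p[x]$,
$$\operatorname{sfp}(\Phi_p)\mid s_p\mid\Phi_p\mid s_p^2,\qquad\text{and}\qquad \Phi_p\mid g^2\ \Longrightarrow\ s_p\mid g. \tag{1}$$

**Theorem 1.** *Let $G$ be a controllable graph with $d_n$ square-free. Suppose that*
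$$\operatorname{nullity}_pW\le\deg s_p\quad\text{for every odd prime }p\mid d_n.$$
*Then $G$ is DGS. In particular, this conclusion holds if $\operatorname{nullity}_pW=\deg\operatorname{sfp}(\Phi_p)$ for every odd prime $p\mid d_n$.*

The last sentence is the main theorem of Wang, Wang and Zhu [8]. It extends Wang's criterion [5] that $G$ is DGS whenever $2^{-\lfloor n/2\rfloor}\det W$ is odd and square-free. The version with the hypothesis $\operatorname{nullity}_pW=\deg s_p$ was conjectured in [8] and proved by Wang, Tang and Wang [7].

### Previous proofs

The proofs in [7, 8] follow the method of Johnson–Newman [2] and Wang–Xu [4]. Two graphs with the same generalized spectrum, one of them controllable, are conjugate by a rational orthogonal matrix. One then excludes each prime from the denominators of that matrix.

For odd $p$, both proofs study the action of $A$ on the null space $N$ of $W^T$ modulo $p$. Both use the factorization $\chi=\chi(A|_N)\,\chi(A|_{N^\perp})$, proved in [8] by primary decomposition over $\overline{\mathbb F}_p$. The paper [7] adds the factorization $\Phi_p=\chi(A|_N)\,\chi(A|_{N\cap N^\perp})$. This analysis controls the minimal polynomial of $e$ modulo $p$, which is used to build a modified walk matrix in the manner of Qiu, Wang, Wang and Zhang [3].

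For $p=2$, both proofs use [8, Corollary 1]. That corollary rests on three earlier results:

- the divisibility $2^{\lfloor n/2\rfloor}\mid\det W$;
- the theorem that the denominators are odd when $\nu_2(\det W)=\lfloor n/2\rfloor$, proved in [5] and simplified in [3];
- the theorem that at most $\lfloor n/2\rfloor$ invariant factors of $W$ are congruent to $2$ modulo $4$ [6].

There are two related approaches. Guo, Wang and Wang [1] obtain a different criterion by primary decomposition, and they also quote earlier work for the prime 2. Xiang [9], in proving that almost all graphs are DGS, develops a general theory of the denominators. It identifies the discriminant module of the column lattice of $W$ with the finite ring $\mathbb Z[x]/(\chi,\tilde\chi)$, and studies ideals in the local components of this ring.

### What is new

The contribution of this note is the proof. We show that the lattice spanned by the *rows* of $W$ can be written down from the generalized spectrum.

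1. An adjugate identity shows that, for every graph, the rows of $W$ lie in a lattice $L$ that depends only on the generalized spectrum.
2. Under the hypothesis of Theorem 1, an index count shows that the rows generate $L$.
3. The walk matrix of any graph with the same generalized spectrum is therefore $QW$ with $Q$ integral, and this forces $Q$ to be a permutation matrix.

The proof needs no invariant subspaces, orthogonal geometry over finite fields, field extensions, modified walk matrices or local rings. It also assumes no earlier result on generalized cospectrality, at the prime 2 or elsewhere.

We use only Cramer's rule, the matrix determinant lemma, the Cayley–Hamilton theorem, and three standard consequences of the Smith normal form of a nonsingular $W$:

- the rows of $W$ generate a subgroup of $\mathbb Z^n$ of index $|\det W|=d_1\cdots d_n$;
- the matrix $d_nW^{-1}$ is integral;
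- $\operatorname{nullity}_pW$ is the number of $d_i$ divisible by $p$.

Sections 2–4 contain the whole proof.

## 2. The adjugate identity

In this section $G$ is any graph. Put
$$C=\operatorname{adj}(xI-A),\qquad v=Ce\in\mathbb Z[x]^n,\qquad \psi=e^TCe.$$

We first recall some standard formulas. By the matrix determinant lemma, $\det(xI-A-tJ)=\chi-t\psi$. Taking $t=1$ gives $\tilde\chi=\chi-\psi$, so $\Phi_p=\gcd(\chi,\psi)$. Taking $t=-1$ gives $\chi+\psi=\det((x+1)I+\bar A)$, where $\bar A=J-I-A$ is the adjacency matrix of the complement. Also, as formal Laurent series in $x^{-1}$ over $\mathbb Z$,
$$\psi=\chi\cdot e^T(xI-A)^{-1}e=\chi\sum_{k\ge0}(e^TA^ke)\,x^{-k-1}. \tag{2}$$
Hence *the generalized spectrum determines $\chi$, $\psi$, every $s_p$, and every number $e^TA^ke$.*

Define $h=(h_0,\dots,h_{n-1})^T$ by
$$\frac{\chi(x)-\chi(t)}{x-t}=\sum_{k=0}^{n-1}h_k(x)\,t^k.$$
Each $h_k\in\mathbb Z[x]$ is monic of degree $n-1-k$. So the $h_k$ form a $\mathbb Z$-basis of the integer polynomials of degree less than $n$, and this basis depends only on $\chi$. By Cayley–Hamilton, $(xI-A)\sum_k h_kA^k=\chi I$. Thus $C=\sum_kh_kA^k$, and
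$$v=Wh. \tag{3}$$

**Lemma 2.** *For every prime $p$, every entry of $v$ is divisible by $s_p$ in $\mathbb F_p[x]$.*

*Proof.* Let $M=xI-A$ and $\tilde C=\operatorname{adj}(M-J)$. By Cramer's rule, $v_i$ is the determinant of $M$ with its $i$th column replaced by $e$. Subtracting this column from all the others gives the corresponding determinant for $M-J$. Hence $\tilde Ce=v$. Since $\tilde C$ is symmetric,
$$vv^T=CJ\tilde C=C\bigl(M-(M-J)\bigr)\tilde C=\chi\,\tilde C-\tilde\chi\,C. \tag{4}$$
The diagonal entries of (4) show that $\Phi_p\mid v_i^2$ in $\mathbb F_p[x]$. By (1), $s_p\mid v_i$. ∎

## 3. The index count

**Proposition 3.** *If $G$ is controllable and $\nu_p(\det W)\le\deg s_p$ for every prime $p$, then $G$ is DGS.*

*Proof.* In this proof the elements of $\mathbb Z^n$ are row vectors. Let $L_p$ be the kernel of the group homomorphism
$$\mathbb Z^n\longrightarrow\mathbb F_p[x]/(s_p),\qquad w\longmapsto wh.$$
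This map is onto, because $wh$ runs through all integer polynomials of degree less than $n$, and $\deg s_p\le n$. So $L_p$ has index $p^{\deg s_p}$. The group $L=\bigcap_pL_p$ depends only on the generalized spectrum.

By (3) and Lemma 2, the rows of $W$ lie in $L$. They generate a subgroup of $\mathbb Z^n$ of index $|\det W|$. The index of $L$ is therefore finite. It is divisible by every $p^{\deg s_p}$, and hence, by the hypothesis, by $|\det W|$. It follows that *the rows of $W$ generate $L$.*

Let $H$ be a graph with the same generalized spectrum as $G$, with adjacency matrix $B$ and walk matrix $W'$. By (3) and Lemma 2 applied to $H$, the rows of $W'$ also lie in $L$. Hence $W'=QW$ for an *integer* matrix $Q$.

Since $e^TB^ke=e^TA^ke$ for all $k\ge0$, we have
$$W'^{\,T}W'=W^TW,\qquad W'^{\,T}BW'=W^TAW.$$
Substituting $W'=QW$ and cancelling $W^T$ and $W$ gives $Q^TQ=I$ and $Q^TBQ=A$. An integer orthogonal matrix is a signed permutation matrix. The first column of $W'=QW$ reads $Qe=e$, so all the signs are positive. Thus $H$ is isomorphic to $G$. ∎

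## 4. The prime 2 and the proof of the theorem

**Lemma 4.**

*(a) For every graph, $\deg s_2\ge\lfloor n/2\rfloor$.*

*(b) If $G$ is controllable and $4\nmid d_n$, then $\nu_2(\det W)\le\lfloor n/2\rfloor$.*

*Proof.* Every integer vector $u$ satisfies $u^Tu\equiv u^Te\pmod2$. It also satisfies $u^TAu\equiv0\pmod 2$, because $A$ is symmetric with zero diagonal. Taking $u=A^ky$ gives, for every integer vector $y$ and every $k\ge0$,
$$y^TA^{2k}y\equiv y^TA^ke,\qquad y^TA^{2k+1}y\equiv0\pmod 2. \tag{5}$$

(a) Take $y=e$ in (5). By induction, $e^TA^ke$ is even for all $k\ge1$. So (2) reduces to $x\psi=n\chi$ in $\mathbb F_2[x]$. Hence $\chi$ divides $\gcd(x\chi,x\psi)=x\Phi_2$, which divides $xs_2^2$ by (1). Therefore $n\le1+2\deg s_2$, as required.

(b) If $d_n$ is odd, then so is $\det W$. We may thus assume $\nu_2(d_n)=1$. Let $y^T$ be the last row of the integer matrix $d_nW^{-1}$, so that
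$$y^TA^ke=0\quad(0\le k<n-1),\qquad y^TA^{n-1}e=d_n. \tag{6}$$
Put $Y=[y,Ay,\dots,A^{n-1}y]$, and index rows and columns by $0,\dots,n-1$.

By (6), the matrix $Y^TW=(y^TA^{i+j}e)_{i,j}$ has zeros above the antidiagonal and $d_n$ along it. Hence
$$\det Y\cdot\det W=\pm d_n^{\,n}.$$
By (5) and (6), every entry of $Y^TY=(y^TA^{i+j}y)_{i,j}$ is even, since $i+j\le 2(n-1)$. So $2^n\mid(\det Y)^2$, and
$$\nu_2(\det W)=n-\nu_2(\det Y)\le n/2.\qquad ∎$$

**Proof of Theorem 1.** We check the hypothesis of Proposition 3 at each prime. For $p=2$ it holds by Lemma 4. For an odd prime $p\nmid d_n$ we have $\nu_p(\det W)=0$. For an odd prime $p\mid d_n$, since all the $d_i$ are square-free,
$$\nu_p(\det W)=\#\{i:p\mid d_i\}=\operatorname{nullity}_pW\le\deg s_p.$$
So $G$ is DGS. The last sentence of the theorem follows because $\deg\operatorname{sfp}(\Phi_p)\le\deg s_p$ by (1). ∎

## 5. Remarks and attributions

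**The hypotheses force equality.** The rows of $W$ lie in $L_p$, and the image of $L_p$ in $\mathbb F_p^n$ has codimension $\deg s_p$. So every controllable graph satisfies
$$\deg s_p\le\operatorname{nullity}_pW\le\nu_p(\det W).$$
The first inequality is due to [7]. The second is an equality exactly when $p^2\nmid d_n$. Consequently Theorem 1, Proposition 3 and the criterion of [7] apply to the same graphs.

**Wang's criterion.** Suppose that $p\mid\det W$. Then $f(A)e=0$ over $\mathbb F_p$ for some nonzero $f\in\mathbb F_p[x]$ of degree less than $n$. By (2), the coefficient of $x^{-k-1}$ in $f\psi/\chi$ is $e^TA^kf(A)e=0$ for every $k\ge0$. Hence $\chi\mid f\psi$, so $\Phi_p\ne1$ and $\deg s_p\ge1$. Together with Lemma 4(a) and Proposition 3, this proves the theorem of [5]: if $2^{-\lfloor n/2\rfloor}\det W$ is odd and square-free, then $G$ is DGS.

**Sources of the ingredients.**

- Identity (4) is classical. It is the Sherman–Morrison formula with denominators cleared, and also a case of the Desnanot–Jacobi identity for a bordered matrix.
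- The conclusion of Lemma 2 is equivalent to the result of [7] that $(\chi/s_p)(A)e=0$ over $\mathbb F_p$. There it is derived from the two factorizations quoted in Section 1. Identity (4) can also be viewed as an explicit counterpart of the observation in [9] that the ideals attached to cospectral graphs are Lagrangian.
- The last paragraph of the proof of Proposition 3 is the standard argument going back to [2, 4].
- The evenness of $e^TA^ke$ for $k\ge1$ is well known; see [5]. Lemma 4(a) also follows from the computation of $\Phi_2$ in [7, Section 4], where it is observed that $s_p$ treats odd and even primes alike.
- The statement of Lemma 4(b) follows from [6]. In our direct proof, the choice of the last row of $W^{-1}$ is borrowed from the construction of the controllable canonical form in control theory.
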